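\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[boxruled,linesnumbered,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}{Remark}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Grow}{\textnormal{\textsc{Grow}}}
\newcommand{\Visit}{\textnormal{\textsc{Visit}}}
\newcommand{\Part}{\textnormal{\textsc{Part}}}
\newcommand{\Pos}{\textnormal{\textsc{Pos}}}

\title{Minimum Spanning Forests in Linear Time with $O(n)$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that outputs the minimum spanning forest of a graph in $O(m+n)$ time using $O(n)$ bits of working space. The graph is read-only and its weights are integers of $O(\log n)$ bits. The output is always correct, and the time bound holds in expectation and with high probability.

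The best previous running time with $O(n)$ bits was $O(m\log n)$ (Elmasry, Hagerup, Kammer (STACS 2015)). We remove the logarithmic factor at every density. We also give a deterministic algorithm that takes $O((m+n)\log\log n)$ time in the same space. Our main tool adapts the hierarchy that Choudhari, Gupta and Sharma built for depth first search. We use it to enumerate, in any prescribed order, the parts of a vertex partition that is too large to store.
\end{abstract}

\section{Introduction}
A textbook graph algorithm keeps a few words for every vertex, and so needs $\Omega(n\log n)$ bits. When the graph is large and writable memory is scarce, we would like to keep only a few \emph{bits} per vertex, without losing time. For connected components and breadth first search, linear time is compatible with $O(n)$ bits \cite{EHK}. For depth first search (DFS), a sequence of papers \cite{Asano,EHK,Hagerup,CGS} brought the time close to linear. This paper is about another basic problem, the minimum spanning forest (MSF).

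\subsection{Model of Computation}
We work in the register input model \cite{Fred}. The input is read-only, the output is write-only, and only the random-access working memory counts as space. Words have $\Theta(\log n)$ bits. Arithmetic operations (including multiplication), bitwise operations and drawing a random word take $O(1)$ time.

The input is a simple undirected graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and $m$ edges. As in \cite{CGS}, it is given by adjacency arrays. In $O(1)$ time we can read $\deg(v)$, the $i$-th neighbor $\NN(v)[i]$ of $v$, and the weight of the edge to this neighbor. We do not need cross pointers. As in \cite{BCRS}, weights are integers of $O(\log n)$ bits. The task is to write each edge of an MSF exactly once, in any order.

\subsection{MSF Problem}
Without a space restriction, an MSF can be found in linear time, either deterministically using word operations (Fredman and Willard \cite{FW}) or with random sampling (Karger, Klein and Tarjan \cite{KKT}). Both algorithms store contracted graphs explicitly.

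Elmasry, Hagerup and Kammer \cite{EHK} showed that, for a connected graph, $O(m\log n)$ time suffices with $O(n)$ bits, and $O(m+n\log n)$ time suffices with $O(n\log(2+m/n))$ bits. Banerjee et al.\ \cite{BCRS} reduced the space to $n+O(n/g(n))$ bits, with running time $O(m\,g(n)\log n)$, for any $1\le g(n)\le n$. To our knowledge, no $o(m\log n)$ bound was known with $O(n)$ bits, even for graphs of bounded degree. These results leave the following question open.
\begin{center}
\emph{Can a minimum spanning forest be found in linear time using $O(n)$ bits?}
\end{center}
We answer it with a Las Vegas algorithm.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that always outputs an MSF of $G$ and always uses $O(n)$ bits of working space. It takes $O(m+n)$ time in expectation, and also with probability $1-2^{-\Omega(n/\log^3 n)}$.
\end{theorem}

Theorem \ref{thm:main} uses both randomness and the fact that weights are integers. We do not know how to get linear time without them, but the earlier bound can still be improved.

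\begin{theorem}\label{thm:det}
An MSF of $G$ can be found deterministically in $O((m+n)\log\log n)$ time using $O(n)$ bits. If the weights are arbitrary and can only be compared, it can be found deterministically in $O(m\log\log n+n\log n)$ time using $O(n)$ bits.
\end{theorem}

\section{Overview}
Fast MSF algorithms find some edges of the answer, contract the resulting trees, and continue on the contracted graph. We call these trees \emph{fragments}. With $O(n)$ bits, the difficulty is that we cannot store the fragment of each vertex. In a dense graph we cannot even store the edges that we have already output.

\subsection{Previous Approaches}
The algorithms of \cite{EHK,BCRS} avoid contraction. They run Prim's algorithm and keep only about $n/\log n$ of the best candidates in the priority queue. When these run out, the queue is refilled by a scan of the whole graph. There may be about $\log n$ such scans. Ben-David et al.\ \cite{BenDavid} and Gu et al.\ \cite{Gu} represent clusters implicitly: they store a few centers, and find the center of a vertex by a local search. Each such query takes time that grows with the size of the clusters.

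Our starting point is the DFS algorithm of Choudhari, Gupta and Sharma \cite{CGS}, which faces a stack that is too large to store. For every $i$, it keeps $O(\log^{(i)}n)$ bits for each of the top $O(n/(\log^{(i)}n)^2)$ vertices of the stack, where $\log^{(i)}$ is the logarithm applied $i$ times. These bits give a segment number and, following \cite{EHK}, an approximate position in the adjacency array. Each level is restored from the next coarser one. Because of the approximate positions, a restoration reads only a small part of each adjacency array, and these parts add up to $O(m)$ over all levels. Related hierarchies were used by Hagerup \cite{Hagerup} for DFS and by Pagh and Pagter \cite{PP} for sorting.

\subsection{Our Approach}
We never ask for the fragment of an arbitrary vertex. Instead we use a constant number of \emph{sweeps}. A sweep lists all vertices, fragment by fragment, in an order of the fragments that we choose beforehand. The algorithm has three parts.

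First, we grow fragments by truncated runs of Prim's algorithm, as in \cite{FT,FW}, until at most $n/\log^4n$ fragments remain. We then forget their edges and keep one of three colors for each vertex. The colors are chosen so that repeatedly following the lightest edge to the preceding color leads to the root of the fragment.

Second, we perform a sweep in linear time. This is where we use the idea of \cite{CGS}. The vertices that have not been listed yet play the role of the stack. A vertex whose turn is near holds many bits, and a vertex whose turn is distant holds few. These bits tell us approximately where its parent is in its adjacency array.

Third, we find the MSF of the contracted graph by sampling and filtering, as in \cite{Clarkson,KKT}. Filtering an edge seems to need the fragments of both its ends, while a sweep shows one end at a time. So we let the two ends contribute to a counter with opposite signs, as in graph sketching \cite{AGM}. With the right order of fragments, the net contribution of each edge is nonnegative, and is zero exactly when the edge passes the filter. The test therefore needs no hashing and makes no errors.

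\begin{remark}
A hierarchy with $\log^*n$ levels would add $n\log^*n$ to the running time, as it does in \cite{CGS}. We stop as soon as we can afford exact parent pointers. The number of levels then depends only on $m/n$.
\end{remark}

\section{Preliminaries}
Logarithms are to base 2, and $n$ is assumed to exceed a suitable constant. We use the following data structures. The first two can be initialized in $O(n)$ time.

\begin{lemma}[Variable-length array \cite{BB}]\label{lem:vla}
An array of $n$ bit strings, each of length $O(\log n)$, can be kept in $O(n+M)$ bits, where $M$ is the total length of the strings, so that an entry can be read or replaced deterministically in $O(1)$ time.
\end{lemma}

\begin{lemma}[Bag \cite{BCRS}]\label{lem:bag}
A subset of $V$ can be kept in $n+o(n)$ bits so that insertion, deletion, membership and finding some member take $O(1)$ time. A set of size $g$ can be enumerated in $O(g+1)$ time.
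\end{lemma}

\begin{lemma}[Priority queues]\label{lem:pq}
There are deterministic priority queues that store $g\le n$ keys in $O(g)$ words, with $O(1)$ amortized time for insertion and decrease-key, and with the following amortized time for extracting the minimum:
\begin{enumerate}
\item[(a)] $O(1)$, if the keys have $O(\log n)$ bits and $g\le(\log n)^{O(1)}$ \cite{PT};
\item[(b)] $O(\log\log n)$, if the keys have $O(\log n)$ bits \cite{Thorup};
\item[(c)] $O(\log n)$, if the keys can only be compared \cite{FT}.
\end{enumerate}
\end{lemma}

The next observation follows by padding with zeros and using the concavity of the logarithm.

\begin{observation}\label{obs:len}
If at most $g$ nonnegative integers have sum at most $M$, then their binary representations have total length $O(g\log(2+M/g))$.
\end{observation}

We also fix some notation.
\begin{itemize}
\item $\lambda:=\lceil\log n\rceil$. Thus $O(n/\lambda)$ words take $O(n)$ bits. We cut $V$ into $\lceil n/\lambda\rceil$ \emph{blocks}, each of at most $\lambda$ consecutive vertices.
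\item We append $\min(u,v)$ and $\max(u,v)$ to the weight of the edge $\{u,v\}$. The resulting weights $w(e)$ are distinct and have $O(\log n)$ bits. The MSF is now unique, and we call it $T$.
\item An edge \emph{leaves} a vertex set if exactly one of its ends is in the set. The lightest edge leaving a set is in $T$ (the \emph{cut rule}). The heaviest edge of a cycle is not in $T$ (the \emph{cycle rule}).
\end{itemize}

\section{Our Algorithm}
The procedure $\Grow(k)$ of Section \ref{sec:grow} outputs a set $A\subseteq T$. It solves some small connected components of $G$ completely and \emph{discards} them. All later steps ignore discarded vertices. The remaining components of $(V,A)$ are the \emph{fragments}, and their number $N$ is at most $n/k$.

Let $H$ be the multigraph obtained by contracting each fragment and deleting loops. We identify the edges of $H$ with edges of $G$. Since $A\subseteq T$, the MSF of $H$ is $T\setminus A$.

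\begin{definition}
For $X\subseteq V$, let $E(X)$ be the set of edges of $H$ that have an end in $X$, and let $\FF(X)$ be the MSF of the subgraph of $H$ formed by $E(X)$.
\end{definition}

\begin{definition}
Let $F$ be a forest in $H$. An edge $e=\{u,v\}$ of $G$ is \emph{covered} by $F$ if the fragments of $u$ and $v$ are equal, or are joined by a path in $F$ whose edges all have weight at most $w(e)$. Otherwise $e$ is a \emph{violator} of $F$. Let $\DD(F)$ be the union of the blocks that contain the smaller end of some violator.
\end{definition}

\begin{algorithm}[h]
\caption{$\textsc{Msf}(G)$}\label{alg:main}
$\Grow(8\lambda^4)$\;
\Repeat{$|D|\le n/\lambda$}{
draw $\lceil n/\lambda\rceil$ independent uniform numbers from $\{1,\dots,2^\lambda\}$\;
$S\leftarrow$ the vertices that were drawn\;
$F\leftarrow\FF(S)$\;
$D\leftarrow\DD(F)$\;
}
output the edges of $\FF(S\cup D)$\;
\end{algorithm}

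Algorithm \ref{alg:main} is the whole algorithm. Section \ref{sec:sweep} implements sweeps, and Section \ref{sec:filter} uses them to compute $\FF(\cdot)$ and $\DD(\cdot)$.

\section{Grow Procedure}\label{sec:grow}
Fix $k$ with $\lambda\le k\le n/\lambda$. Each vertex $v$ is initially uncolored, and may later receive a color $\col(v)\in\{0,1,2\}$. Arithmetic on colors is modulo 3. The procedure $\Grow(k)$ goes through the vertices, and starts a \emph{run} (Algorithm \ref{alg:run}) from each one that is neither colored nor discarded at that time.

\begin{algorithm}[h]
\caption{$\textsc{Run}(x_0)$}\label{alg:run}
\For{$i\leftarrow1,2,\dots$}{
$Q\leftarrow\{x_0,\dots,x_{i-1}\}$\;
\lIf{no edge leaves $Q$}{discard $Q$ and \Return}
$e_i\leftarrow$ the lightest edge leaving $Q$, and $x_i\leftarrow$ its end outside $Q$\;
output $e_i$\;
\lIf{$i=k$ and $x_i$ is uncolored}{make $x_i$ a \emph{root} with color $0$}
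\lIf{$x_i$ is colored}{color $Q$ as in Section \ref{sec:ponds} and \Return}
}
\end{algorithm}

Every output edge is in $T$ by the cut rule. No edge is output twice, because $e_i$ leaves $Q$ and the edges output by earlier runs have no end in $Q$. A run either spans a whole component of $G$, or attaches a tree of new vertices to a single colored vertex. Hence each fragment contains exactly one root. A run that creates a root colors $k+1$ new vertices, so $N\le n/k$.

\subsection{Finding the Lightest Edge}
We keep a set $Z$ of edges leaving $Q$ in a priority queue, with at most one edge for each outer end. When a vertex $u$ joins $Q$, we scan its edges $\{u,y\}$ with $y\notin Q$. If $Z$ has an edge to $y$, we keep the lighter of the two. Otherwise we insert $\{u,y\}$. Whenever $|Z|$ reaches $2k$, we \emph{prune} $Z$: we select its $k$ lightest edges in $O(k)$ time and build a new queue from them. To find $e_i$, we extract the minimum of $Z$. This also removes the only edge of $Z$ to $x_i$, so all edges of $Z$ still leave $Q$.

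\begin{lemma}\label{lem:prune}
In each iteration of a run, the lightest edge leaving $Q$, if there is one, is in $Z$.
\end{lemma}
\begin{proof}
Let $e$ be this edge and suppose that $e\notin Z$. It was scanned when its inner end joined $Q$. It did not lose to a lighter edge with the same outer end, since that edge would also leave $Q$. So it was removed by a pruning, after which $Z$ held $k$ edges lighter than $e$.

Let $c$ count the edges of $Z$ that are lighter than $e$. An insertion or a replacement does not decrease $c$, a pruning leaves it at least $\min(c,k)$, and an extraction decreases it by at most one. There have been at most $k-1$ extractions in this run. Thus $c\ge1$, which contradicts the choice of $e$.
\end{proof}

We also link the edges of $Z$ in a list, and use a variable-length array to map an outer end to its entry. A bit array marks $Q$. These are cleaned at the end of a run, in time proportional to the work of the run. Each pruning is paid for by the $k$ or more insertions that precede it.

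\subsection{Ponds and Colors}\label{sec:ponds}
Suppose that a run ends with the edge $e_r$, so that $x_r$ is colored. Put $i_0=0$. While $i_{j-1}<r$, let $i_j$ be the index of the heaviest edge among $e_{i_{j-1}+1},\dots,e_r$. This gives indices $i_1<\dots<i_q=r$, which one backward scan finds. Borrowing terms from invasion percolation \cite{BJV}, we call
\[
P_j:=\{x_i: i_{j-1}\le i<i_j\}
\]
the $j$-th \emph{pond} and $o_j:=e_{i_j}$ its \emph{outlet}. The ponds partition $Q$.

\begin{lemma}\label{lem:pond}
The outlet $o_j$ is the lightest edge leaving $P_j$, and $P_j$ is connected by edges lighter than $o_j$.
\end{lemma}
\begin{proof}
Let $U=P_1\cup\dots\cup P_{j-1}$. If $j>1$, then $o_{j-1}$ was chosen as the lightest edge leaving $U$, and it is heavier than all later edges of the run. So for every $j$, each edge leaving $U$ is heavier than every $e_i$ with $i>i_{j-1}$.

For $i_{j-1}<i\le i_j$, the edge $e_i$ therefore does not leave $U$, and it joins $x_i$ to a vertex of $P_j$. The edges $e_i$ with $i_{j-1}<i<i_j$ thus connect $P_j$, and they are lighter than $o_j$ by the choice of $i_j$. The edge $o_j$ leaves $P_j$. Any other edge leaving $P_j$ leaves $U$ or leaves $U\cup P_j$. In the first case it is heavier than $o_j$ by the above. In the second case it is heavier because $o_j$ was chosen as the lightest edge leaving $U\cup P_j$.
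\end{proof}

We color the ponds in the order $P_q,\dots,P_1$. Let $y_j$ be the end of $o_j$ in $P_j$. The other end $x_{i_j}$ is $x_r$ or lies in $P_{j+1}$, so it is already colored. We run a breadth first search from $y_j$ along the edges lighter than $o_j$. By Lemma \ref{lem:pond}, it visits exactly $P_j$. A vertex at depth $h$ in this search gets the color $\col(x_{i_j})+1+h$.

\begin{definition}
After $\Grow$ has finished, the \emph{parent} $p(v)$ of a colored non-root vertex $v$ is the other end of the lightest edge from $v$ to a vertex of color $\col(v)-1$.
\end{definition}

The edge $\{v,p(v)\}$ need not be in $T$. We only need the following property.

\begin{lemma}\label{lem:parent}
The parent is well defined, and following parents from any colored vertex leads to the root of its fragment.
\end{lemma}
\begin{proof}
Let $v$ lie in the pond $P_j$ of some run, at depth $h$. An edge at $v$ that is lighter than $o_j$ stays in $P_j$ and leads to depth $h-1$, $h$ or $h+1$. These three depths have different colors.

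If $h\ge1$, one such edge leads to depth $h-1$ and so to color $\col(v)-1$. Hence the edge to $p(v)$ is lighter than $o_j$, and $p(v)$ has depth $h-1$. If $h=0$, then $v=y_j$. All edges at $v$ lighter than $o_j$ lead to color $\col(v)+1$, while $o_j$ leads to color $\col(v)-1$. Hence $p(v)=x_{i_j}$.

Thus parents lead from $v$ through $P_j,\dots,P_q$ to $x_r$, which is in the same fragment. The vertex $x_r$ is a root or was colored by an earlier run, and the lemma follows by induction on the runs.
\end{proof}

Each vertex joins $Q$ at most once, and its adjacency array is scanned at most twice. A run stores $O(k)$ words, and the roots take $O(n/k)$ words. We have proved the following.

\begin{lemma}\label{lem:grow}
$\Grow(k)$ uses $O(n)$ bits. It takes $O(m+n)$ time plus $O(m+n)$ operations on priority queues of size at most $2k$. At most $n$ of these operations are extractions.
\end{lemma}

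\section{Sweep Procedure}\label{sec:sweep}
Suppose that we are given a numbering of the fragments from $1$ to $N$, as a list of their roots. Let $f(v)$ be the number of the fragment of $v$. A \emph{sweep} reports every colored vertex $v$ once, together with $f(v)$, in nondecreasing order of $f(v)$. We use only Lemma \ref{lem:parent} and the bound $N\le n/\lambda$.

We first need the sizes of the fragments. In two variable-length arrays we keep, for each $v$, its number $c(v)$ of remaining children and a counter $z(v)$, initially $1$. One evaluation of every parent initializes $c$. While there is a remaining non-root $v$ with $c(v)=0$, we add $z(v)$ to $z(p(v))$, set $z(v)$ to zero, decrement $c(p(v))$, and remove $v$. The vertices that are ready for removal are kept in a bag. At the end, each root holds the size of its fragment.

Each array has sum at most $n$ at all times, so it takes $O(n)$ bits by Observation \ref{obs:len}. Each $p(v)$ is evaluated twice, by scanning $\NN(v)$, so the time is $O(m+n)$.

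\subsection{Segments and Hints}
Let $\beta:=\lceil\log(4+2m/n)\rceil$. Define $b_0:=1$ and $b_{i+1}:=\min(2^{b_i},\beta)$, and let $L$ be the least index with $b_L=\beta$. The integers $b_0,\dots,b_L$ increase strictly, and $b_i\ge2^i$ for $i<L$. Hence
\begin{equation}\label{eq:levels}
L\le\beta=O(1+m/n),\qquad \sum_{i=0}^{L}\frac1{b_i}\le3,\qquad \log b_{i+1}\le b_i .
\end{equation}
Also $\beta=O(\log n)$, as $G$ is simple.

A \emph{segment} is an interval $I$ of fragment numbers. Let $V(I)$ be the set of vertices in its fragments, and call $|V(I)|$ its size. The only $0$-segment is $\{1,\dots,N\}$. If $i<L$, an $i$-segment with at least two fragments is cut greedily into $(i+1)$-segments, called its \emph{parts}. Each part is the longest prefix of what remains that has size at most $n/b_{i+1}^2$. If the first remaining fragment is already larger than this, it forms a part by itself. Any two consecutive parts have total size more than $n/b_{i+1}^2$, which gives the following.

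\begin{observation}\label{obs:seg}
An $i$-segment with at least two fragments has size at most $n/b_i^2$. If $i<L$, it has at most $2b_{i+1}^2+1$ parts.
\end{observation}

\begin{definition}
Cut $\NN(v)$ into at most $b_i$ groups of $\lceil\deg(v)/b_i\rceil$ consecutive entries (the last may be shorter). The \emph{$i$-hint} of a non-root $v$ is the number of the group that contains $p(v)$.
\end{definition}

The $0$-hint is trivial, and an $(i+1)$-hint takes $O(b_i)$ bits. The parent is defined by a minimum over $\NN(v)$, so it is also the minimum over any group that contains it. This gives the next observation.

\begin{observation}\label{obs:hint}
Given the $i$-hint of $v$, we can find the exact position of $p(v)$ in $\NN(v)$ in $O(1+\deg(v)/b_i)$ time.
\end{observation}

The \emph{list} of a segment $I$ contains $V(I)$ in increasing order. We store its first and last vertices explicitly. Every vertex other than the last stores its \emph{gap}, the difference between its successor and itself. We can traverse a list, or append a larger vertex to it, in $O(1)$ time per vertex. Hints and gaps are kept in two global variable-length arrays. Two more such arrays, $\Part$ and $\Pos$, are initially empty.

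\subsection{Visiting a Segment}
The procedure $\Visit(I,i)$ receives the list of an $i$-segment $I$, where every non-root in $V(I)$ holds its $i$-hint. It reports $V(I)$ in the required order, and erases all entries of these vertices from the four arrays before it returns. A sweep builds the list of the $0$-segment and visits it. There are three cases.

\begin{enumerate}
\item \emph{$I$ has one fragment.} We report the vertices on the list.

\item \emph{$I$ has several fragments and $i=L$.} For each non-root $v$ on the list, we store the position of $p(v)$ in $\Pos[v]$. A neighbor $y$ of a vertex $u\in V(I)$ is now a child of $u$ exactly when $\Pos[y]$ is nonempty and $\NN(y)[\Pos[y]]=u$. This test takes $O(1)$ time.

We handle the fragments of $I$ in order. For each one, we put its root in a bag. While the bag is nonempty, we remove a vertex $u$, report it, and scan $\NN(u)$ to insert its children. By Lemma \ref{lem:parent}, this reports each vertex of the fragment once.

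\item \emph{$I$ has several fragments and $i<L$.} We compute the parts $I_1,\dots,I_t$ from the fragment sizes and restore their information as follows.
\begin{enumerate}
\item For each root in $V(I)$, store the index of its part in $\Part$.
\item Go through the list. If $\Part[v]$ is empty, follow parents from $v$ up to the first vertex $y$ with $\Part[y]$ nonempty. Then walk along the same path again. For each vertex $x$ before $y$, set $\Part[x]\leftarrow\Part[y]$ and replace the $i$-hint of $x$ by its $(i+1)$-hint.
\item Go through the list again. Read and erase the gap and the $\Part$ entry of each vertex, and append the vertex to the list of its part.
\item Call $\Visit(I_j,i+1)$ for $j=1,\dots,t$.
\end{enumerate}
By Lemma \ref{lem:parent}, each walk in step (b) stays in one fragment and ends no later than at its root. So every vertex gets the correct part. A vertex of $V(I)$ with an empty $\Part$ entry still has its $i$-hint, and Observation \ref{obs:hint} gives both its parent and its $(i+1)$-hint. The walks need no stack, and each parent is evaluated exactly twice.
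\end{enumerate}

\begin{lemma}\label{lem:sweep}
For any numbering of the fragments, a sweep takes $O(m+n)$ time and $O(n)$ bits. It is deterministic and uses weights only in comparisons.
\end{lemma}
\begin{proof}
\emph{Time.} Each vertex is handled by Case 1 or Case 2 exactly once, so these cases take $O(m+n)$ time in total. Apart from its recursive calls, Case 3 takes $O\big(\sum_{v\in V(I)}(1+\deg(v)/b_i)\big)$ time. The $i$-segments are disjoint. By \eqref{eq:levels}, the total time for Case 3 is
\[
O\Big(\sum_{i<L}\big(n+m/b_i\big)\Big)=O(nL+m)=O(m+n).
\]

\emph{Space.} The gaps of the initial list have sum at most $n$, so they take $O(n)$ bits. Fix $i<L$. At any time, at most one call at level $i$ is executing Case 3. All stored $(i+1)$-hints and all gaps of lists of $(i+1)$-segments belong to the vertices of that call. By Observation \ref{obs:seg}, there are at most $g=\lceil n/b_i^2\rceil$ such vertices and $t\le2b_{i+1}^2+1$ such lists.

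The hints and the $\Part$ entries of this call take $O(gb_i)$ bits. The gaps in one list have sum at most $n$. By Observation \ref{obs:len}, the gaps in all $t$ lists take
\[
O\big(g\log(2+tn/g)\big)=O\big(g\log(2+tb_i^2)\big)=O(gb_i)
\]
bits. So level $i$ takes $O(n/b_i)$ bits, and the sum over all levels is $O(n)$ by \eqref{eq:levels}.

In Case 2 we store at most $g=\lceil n/\beta^2\rceil$ positions, with sum at most $2m$. They take $O(g\log(2+2m\beta^2/n))=O(g\beta)=O(n)$ bits.

Hence each of the four arrays takes $O(n)$ bits by Lemma \ref{lem:vla}. The roots and sizes take $O(N)$ words. The recursion stack, the boundaries of the parts and the ends of the lists take $O(L\beta^2)=O(\log^3n)$ words.
\end{proof}

\section{Sample and Filter Procedures}\label{sec:filter}
In this section $k=8\lambda^4$, so $N\le n/(8\lambda^4)$. Let $B:=\lceil n/\lambda\rceil$. We use two standard routines. Radix sort with base $\lceil\sqrt n\rceil$ sorts $O(B)$ records by weight in $O(B)$ time and words. Kruskal's algorithm then processes a sorted sequence of $O(B)$ edges of $H$, given with the fragments of their ends, in $O(B+N\log N)=O(B)$ time. For this it stores a component name for each fragment, and renames the smaller component in each merge.

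\subsection{The Forest of a Small Set}
\begin{lemma}\label{lem:forest}
If $|X|=O(n/\lambda)$, then $\FF(X)$, with the fragments of the ends of its edges, can be computed in $O(m+n)$ time using $O(n)$ bits.
\end{lemma}
\begin{proof}
In a first sweep, we store $f(x)$ for every $x\in X$ in a variable-length array. This takes $O(n)$ bits. In a second sweep, when $u$ is reported, we scan $\NN(u)$. For each neighbor $x\in X$ with $f(x)\ne f(u)$, we put the edge $\{u,x\}$ in a buffer, together with $f(u)$ and $f(x)$. Every edge of $E(X)$ arrives once or twice.

After every $B$ arrivals, and at the end, we replace the buffer by its MSF, which has fewer than $N$ edges. A dropped edge is a duplicate or is the heaviest edge of a cycle in $E(X)$. So the final buffer is $\FF(X)$. There are at most $1+2m/B$ replacements, and each takes $O(B)$ time.
\end{proof}

\subsection{Locating the Violators}
Let $F$ be a forest in $H$. For a threshold $\omega$, an \emph{$\omega$-component} is a connected component of the graph whose nodes are the fragments and whose edges are the edges of $F$ of weight at most $\omega$.

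We run Kruskal's algorithm on $F$, keep each component as a list of fragments, and concatenate two lists in each merge. Finally we concatenate all the lists, and number the fragments in the resulting order. A list is never split. So, for every $\omega$, each $\omega$-component is an interval of fragment numbers. Let $a(j,\omega)$ be the smallest number in the $\omega$-component of fragment $j$.

\begin{observation}\label{obs:mono}
Let $e=\{u,v\}$ be an edge of $G$ with $f(u)\le f(v)$, and let
\[
\delta(e):=a\big(f(v),w(e)\big)-a\big(f(u),w(e)\big).
\]
Then $\delta(e)\ge0$, with equality if and only if $e$ is covered by $F$.
\end{observation}
\begin{proof}
The $w(e)$-components partition $\{1,\dots,N\}$ into intervals. The edge $e$ is covered exactly when $f(u)$ and $f(v)$ are in the same interval. Otherwise the interval of $f(v)$ lies to the right of the interval of $f(u)$.
\end{proof}

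\begin{lemma}\label{lem:filter}
Given $F$, with the fragments of the ends of its edges, $\DD(F)$ can be computed in $O(m+n)$ time using $O(n)$ bits.
\end{lemma}
\begin{proof}
We keep a counter for each block, initially zero, and a bit for each vertex that says whether it has been reported. We sweep with the numbering above. When $u$ is reported, we scan its edges $e=\{u,v\}$. If $v$ has already been reported, we add $a(f(u),w(e))$ to the counter of the block of $\min(u,v)$. Otherwise we subtract it from that counter. This step does not need $f(v)$.

The end of $e$ that is reported first has the smaller or equal fragment number. So the two ends together contribute exactly $\delta(e)$, and they contribute to the same counter. By Observation \ref{obs:mono}, a counter is positive at the end if and only if its block contains the smaller end of a violator. Each counter has absolute value at most $2mN$ throughout, so all the counters take $O(n)$ bits.

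It remains to evaluate $a$. We postpone the updates, and record the block, the sign, $f(u)$ and $w(e)$ in a buffer. After every $B$ records, and at the end, we sort the records together with the edges of $F$ by weight, putting edges of $F$ first in a tie. We then run Kruskal's algorithm on $F$ along this sequence, keeping the smallest fragment number in each component. When we reach a record, the current components are the $w(e)$-components, and we apply its update in $O(1)$ time. There are at most $1+2m/B$ batches, and each takes $O(B)$ time.
\end{proof}

\section{Analysis}
\subsection{Correctness}
\begin{lemma}\label{lem:correct}
For every choice of $S$, if $F=\FF(S)$ and $D=\DD(F)$, then $\FF(S\cup D)=T\setminus A$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $H$ outside $E(S\cup D)$. Its smaller end is not in $D$, so $e$ is covered by $F$. Also $e\notin F$, since $F\subseteq E(S)$. Hence $e$ is the heaviest edge of a cycle in $H$, and it is not in the MSF of $H$. Thus $E(S\cup D)$ contains the MSF of $H$, which is $T\setminus A$. A subgraph that contains the MSF has the same MSF.
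\end{proof}

So Algorithm \ref{alg:main} outputs $A$ in its first step and $T\setminus A$ in its last step, whatever the random choices are.

\subsection{Space}
We list the data held by Algorithm \ref{alg:main}.
\begin{enumerate}
\item The colors, the marks for roots and discarded vertices, and the sets $S$ and $D$ take $O(1)$ bits per vertex.
\item The list of roots and the forest $F$ take $O(N)$ words.
\item $\Grow$ takes $O(n)$ bits by Lemma \ref{lem:grow}.
\item Each later step takes $O(n)$ bits by Lemmas \ref{lem:forest} and \ref{lem:filter}, including its sweeps. Lemma \ref{lem:forest} applies because $|S|\le\lceil n/\lambda\rceil$, and because the last step is reached only when $|D|\le n/\lambda$.
\end{enumerate}
The steps reuse the same memory, so the total is $O(n)$ bits in every execution.

\subsection{Running Time}
With $k=8\lambda^4$, Lemmas \ref{lem:grow} and \ref{lem:pq}(a) show that $\Grow$ takes $O(m+n)$ time. By Lemmas \ref{lem:forest} and \ref{lem:filter}, so do each iteration of the loop and the last step. We bound the number of iterations by a union bound of the kind that is standard in random sampling (compare \cite{Clarkson}).

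\begin{lemma}\label{lem:sample}
An iteration of the loop has $|D|>n/\lambda$ with probability at most $2^{-n/(4\lambda^3)}$.
\end{lemma}
\begin{proof}
For a forest $F$ in $H$, let $Y(F)$ be the set of ends of its violators. Call $F$ \emph{bad} if $|Y(F)|\ge n/\lambda^2$. If $F$ is not bad, then $|\DD(F)|\le\lambda|Y(F)|<n/\lambda$.

The forest $\FF(S)$ covers every edge that has an end in $S$. So $\FF(S)=F$ implies $S\cap Y(F)=\emptyset$. Fix a bad forest $F$. Since $2^\lambda<2n$, each draw hits $Y(F)$ with probability at least $1/(2\lambda^2)$. Hence
\[
\Pr[\FF(S)=F]\le\Big(1-\frac1{2\lambda^2}\Big)^{n/\lambda}\le2^{-n/(2\lambda^3)} .
\]
A forest in $H$ has at most $N$ edges. So the number of forests is at most
\[
(m+1)^N\le2^{2\lambda N}\le2^{n/(4\lambda^3)} .
\]
Multiplying the two bounds proves the lemma.
\end{proof}

The iterations are independent. So their expected number is $O(1)$, and the first one is the last with probability $1-2^{-\Omega(n/\log^3n)}$. This completes the proof of Theorem \ref{thm:main}.

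\subsection{The Deterministic Algorithm}
To prove Theorem \ref{thm:det}, we call $\Grow(k)$ with $k=\lfloor n/\lambda\rfloor$. By Lemmas \ref{lem:grow} and \ref{lem:pq}(b), this takes $O(m+n\log\log n)$ time and leaves $N=O(\log n)$ fragments. We then run Bor\r{u}vka's algorithm on $H$. It keeps a partition of the fragments into \emph{clusters}, initially singletons. Each round does the following.

\begin{enumerate}
\item Number the fragments so that every cluster is an interval, and sweep. Collect the vertices of the current cluster in a bag. When the cluster is complete, scan the adjacency arrays of its vertices, and use membership in the bag to select the lightest edge leaving it, if there is one. Then empty the bag.
\item Mark the ends of the at most $N$ selected edges, and sweep again to learn their fragments.
\item Output the distinct selected edges, and merge the clusters that they join.
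\end{enumerate}

The selected edges are in $T$ by the cut rule. They join different clusters, so they have not been output before. We stop when no edge leaves any cluster, and at that point all of $T$ has been output. Each round at least halves the number of clusters that have a leaving edge, so there are $O(\log N+1)=O(\log\log n)$ rounds. By Lemma \ref{lem:sweep}, a round takes $O(m+n)$ time and $O(n)$ bits. This gives the first bound.

Outside the priority queue, this algorithm only compares weights. For arbitrary weights, we store an edge as a vertex and a position in its adjacency array, break ties by the numbers of the ends, and use Lemma \ref{lem:pq}(c). Then $\Grow$ takes $O(m+n\log n)$ time, and the total is $O(m\log\log n+n\log n)$. This completes the proof of Theorem \ref{thm:det}.

\end{document}
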